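\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\law}{\overset{\mathrm{law}}{=}}
\newcommand{\Diff}{\mathrm{Diff}^1_+[0,1]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Heat Kernel of a Diffeomorphism Group]
{The Heat Kernel of the Diffeomorphism Group of the Interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the law, at every fixed time, of Brownian motion on the
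diffeomorphism group of $[0,1]$ for the right-invariant metric
$\int (u'')^2$. It is the law of $\varphi_2\circ\varphi_1^{-1}$, where
$\varphi_1$ and $\varphi_2$ are the Malliavin--Shavgulidze diffeomorphisms
of two Brownian motions with correlation $-1/2$. To our knowledge this is
the first explicit heat kernel measure for a Sobolev metric on a
diffeomorphism group. The proof goes through an exactly solvable random
walk on piecewise linear maps. We deduce a Ray--Knight theorem for the
flow, a formula for the transition density of any number of points, and an
identity of Bougerol type.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We study the following stochastic flow on the unit interval:
\begin{equation}\label{eq:flow}
\dd g_t(x)=\sum_{k\ge1}e_k(g_t(x))\circ\dd W_k(t),\qquad g_0(x)=x,\qquad
e_k(x)=\frac{\sqrt2\,\sin(k\pi x)}{(k\pi)^2}.
\end{equation}
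The $W_k$ are independent standard Brownian motions, and the integrals are
taken in the Stratonovich sense. The $e_k$ form an orthonormal basis of the
vector fields $u\in H^2(0,1)$ with $u(0)=u(1)=0$, for the norm
$\|u\|^2=\int_0^1(u'')^2\,\dd x$. Thus $g_t$ is the Brownian motion of the
right-invariant homogeneous $H^2$ metric. It takes values in the group
$\Diff$ of increasing $C^1$ diffeomorphisms, and its law $\nu_t$ is called
the \emph{heat kernel measure}.

Written with It\^o integrals, \eqref{eq:flow} becomes
\begin{equation}\label{eq:ito}
\dd g_t(x)=\sum_{k\ge1}e_k(g_t(x))\,\dd W_k(t)+b(g_t(x))\,\dd t,\qquad
b(x)=\frac{x(1-x)(1-2x)}{6}.
\end{equation}

Brownian motions on diffeomorphism groups were constructed in the early
1980s \cite{Bax,Kun}. The problem of finding their laws has remained open:
as far as we know, the heat kernel measure has not been identified for any
right-invariant Sobolev metric on any manifold. We solve this problem for
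\eqref{eq:flow}. Our main result, Theorem~\ref{thm:main}, says that for
every $t>0$
\begin{equation}\label{eq:intro}
g_t\law\varphi_2\circ\varphi_1^{-1},\qquad
\varphi_i(s)=\frac{\int_0^s\exp\big(\sqrt{t/3}\,B_i(r)\big)\,\dd r}
{\int_0^1\exp\big(\sqrt{t/3}\,B_i(r)\big)\,\dd r},
\end{equation}
where $B_1$ and $B_2$ are standard Brownian motions with correlation
$-1/2$. The left-hand side is driven by infinitely many non-commuting
vector fields. The right-hand side requires two Brownian paths and two
quadratures.

The proof is Lagrangian. We replace \eqref{eq:flow} by a composition of
independent maps, each of which has a single break in its slope. We record
each break by the time at which it occurs and by the starting point of the
characteristic on which it occurs. After a change of clock, the law of the
resulting planar point configuration is symmetric under the exchange of
time and space. Reading the configuration in the time direction gives the
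composition. Reading it in the space direction gives a discrete form of
\eqref{eq:intro}.

The paper is arranged as follows. Earlier work is reviewed in the rest of
this section. Section~\ref{sec:def} contains the definitions and the two
principal theorems. In Section~\ref{sec:lag} we solve the piecewise linear
model, and in Section~\ref{sec:limit} we pass to the Brownian limit.
Section~\ref{sec:space} treats the dependence of $g_t$ on $x$: the
Ray--Knight theorem, the transition densities and the law of the
derivative. In Section~\ref{sec:compare} we compare $\nu_t$ with the
Malliavin--Shavgulidze measures. Two routine calculations are placed in
Appendices~\ref{app:coef} and~\ref{app:step}.

\subsection{Background and earlier work}

There are two classical ways of putting a measure on a group of
diffeomorphisms in one dimension. The first is to run a Brownian motion on
the group \cite{Bax,Kun}. This is the starting point of Malliavin's
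programme of analysis on the diffeomorphisms of the circle \cite{Mal,AM}.
The second is to declare $\log g'$ to be a Brownian motion or bridge. It is
due to Shavgulidze and to Malliavin and Malliavin \cite{Sha,MM}, and it
underlies the Schwarzian field theory \cite{BLW}. Measures of the first
kind form a convolution semigroup but have not been explicit. Measures of
the second kind are explicit by definition. Formula \eqref{eq:intro}
expresses the first in terms of the second.

For loops in a compact Lie group, the corresponding comparison was settled
by Driver--Srimurthy \cite{DS} and Aida--Driver \cite{AD}: heat kernel
measure is equivalent to pinned Wiener measure. For paths the two measures
coincide, which reflects the symmetry of the Brownian sheet in its two
parameters. Our proof also exchanges two parameters. In our setting,
however, the intensity of the noise depends on the solution, and the answer
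is different. The heat kernel measure is singular with respect to every
Malliavin--Shavgulidze measure.

For flows of diffeomorphisms with infinite-dimensional noise, the exact
results known to us concern few points at a time. For isotropic flows these
are the one-point motion, the distance between two points and the
derivative along one trajectory \cite{BH,LeJ}. For the supremum of the
derivative over a set there are upper bounds on the growth rate
\cite{BSW}. In shape analysis, transition densities for many points
(``landmarks'') are needed as likelihoods. They are approximated by
simulating bridges, since no closed form is available \cite{SAKJ}.

The closest exact results in the space variable are for flows of other
types. Ray--Knight theorems are known for the Bass--Burdzy flow, which is
driven by a single Brownian motion \cite{BB,HW}. The flows of Bertoin and
Le Gall \cite{BL} have explicit structure at a fixed time, but their maps
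are not invertible.

We use two ideas from the theory of exponential functionals. One is
Lamperti's change of clock \cite{Lam}. The other is to obtain an identity
in law from a change of variables with a simple Jacobian, as is done for
the geometric RSK correspondence in \cite{OSZ}. The connection between
exponential functionals and the quantum Toda lattice, which appears in
Remark~\ref{rem:toda}, is taken from Baudoin--O'Connell \cite{BO}.

\section{Definitions and main results}\label{sec:def}

\subsection{The two measures}
Let $G(x,p)=\min(x,p)\,(1-\max(x,p))$ be the Dirichlet Green function of
$-\partial_x^2$ on $[0,1]$. Since
$e_k(x)=\int_0^1G(x,p)\sqrt2\sin(k\pi p)\,\dd p$, the covariance of the
noise in \eqref{eq:flow} is
\begin{equation}\label{eq:cov}
C(x,y)=\sum_{k\ge1}e_k(x)e_k(y)=\int_0^1G(x,p)\,G(y,p)\,\dd p .
\end{equation}
We check in Appendix~\ref{app:coef} that $b$ is the It\^o correction and
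that \eqref{eq:ito} generates a flow in $\Diff$.

\begin{definition}[Heat Kernel Measure]
For $t>0$, the measure $\nu_t$ is the law on $\Diff$ of the solution $g_t$
of \eqref{eq:ito}.
\end{definition}

For bounded measurable functions $f,f_1,f_2\colon[0,1]\to\R$, set
\[
\Phi(f)(s)=\frac{\int_0^se^{f(r)}\,\dd r}{\int_0^1e^{f(r)}\,\dd r},\qquad
\Psi(f_1,f_2)=\Phi(f_2)\circ\Phi(f_1)^{-1}.
\]
These are increasing bi-Lipschitz homeomorphisms of $[0,1]$. If
$g=\Psi(f_1,f_2)$, then at every point $s$ where $f_1$ and $f_2$ are
continuous,
\begin{equation}\label{eq:der}
\log g'\big(\Phi(f_1)(s)\big)
=f_2(s)-f_1(s)+\log\frac{\int_0^1e^{f_1}}{\int_0^1e^{f_2}} .
\end{equation}

\begin{definition}[Malliavin--Shavgulidze Measure]
For $\sigma>0$, the measure $\mu_\sigma$ is the law of $\Phi(\sigma\beta)$,
where $\beta$ is a standard Brownian motion on $[0,1]$.
\end{definition}

\subsection{Statement of the results}
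Throughout the paper, $B=(B_1,B_2)$ is a two-dimensional Brownian motion
started at the origin, with
\[
\Ex B_1(s)^2=\Ex B_2(s)^2=s,\qquad \Ex B_1(s)B_2(s)=-\frac s2 .
\]

\begin{theorem}[The Heat Kernel]\label{thm:main}
Let $t>0$ and $\sigma=\sqrt{t/3}$. Then $\nu_t$ is the law of
$\Psi(\sigma B_1,\sigma B_2)$.
\end{theorem}

In Theorem~\ref{thm:main} the Brownian time is an auxiliary parameter along
the graph of $g_t$. The next theorem uses $x$ itself as the time. Under
$\Ex_z$, let $(Z_x)_{x\ge0}$ be a standard planar Brownian motion started at
$z\in\mathbb C\setminus\{0\}$, and let $\theta_x$ be a continuous
determination of its argument.

\begin{theorem}[Ray--Knight Theorem]\label{thm:RK}
Put
\[
T=12\int_0^1\frac{\dd x}{|Z_x|^2},\qquad
h(x)=\frac{\int_0^x|Z_y|^{-3}e^{\sqrt3\,\theta_y}\,\dd y}
{\int_0^1|Z_y|^{-3}e^{\sqrt3\,\theta_y}\,\dd y}.
\]
For every measurable $F\colon(0,\infty)\times\Diff\to[0,\infty]$,
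\begin{equation}\label{eq:RK}
\int_0^\infty\Ex F(t,g_t)\,\dd t
=\frac{12}{\pi}\int_{\mathbb C}
\Ex_z\bigg[\frac{F(T,h)}{|Z_0|^2\,|Z_1|^2}\bigg]\dd z,
\end{equation}
where $\dd z$ is planar Lebesgue measure.
\end{theorem}

\begin{remark}[Scope]
Theorem~\ref{thm:main} describes the whole map $g_t$ at one time $t$. It is
not an identity between processes in $t$. The proof uses the particular
metric $\int(u'')^2$ on the interval, and we make no claim for other
Sobolev orders or for the circle.
\end{remark}

\section{The Lagrangian formulation for piecewise linear maps}
\label{sec:lag}

\subsection{Products of maps with one break}
For $\kappa\in\R\setminus\{0\}$ and $u\in(0,1)$, let $\gamma_{\kappa,u}$ be
the increasing homeomorphism of $[0,1]$ with slope $e^{-u\kappa}$ on $[0,p]$
and slope $e^{(1-u)\kappa}$ on $[p,1]$. The break point $p\in(0,1)$ is
determined by the condition $\gamma_{\kappa,u}(1)=1$, that is, by
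\begin{equation}\label{eq:break}
e^{u\kappa}=p+(1-p)e^{\kappa}.
\end{equation}

\begin{theorem}[Random Walk on Piecewise Linear Maps]\label{thm:PL}
Let $\kappa_1,\dots,\kappa_n$ be identically distributed non-zero random
variables, let $U_1,\dots,U_n$ be uniform on $(0,1)$, and let
$E_0,\dots,E_n$ be exponential with mean one. Assume that all of them are
independent. For $0\le k\le n$ put
\[
S(k)=(S_1(k),S_2(k))
=\sum_{j=1}^k\big(-U_j\kappa_j,\ (1-U_j)\kappa_j\big).
\]
Divide $[0,1]$ into consecutive intervals $D_0,\dots,D_n$ with lengths
proportional to $E_0,\dots,E_n$, and let $\eta^n\colon[0,1]\to\R^2$ be equal
to $S(k)$ on $D_k$. Then
\begin{equation}\label{eq:PL}
\gamma_{\kappa_n,U_n}\circ\dots\circ\gamma_{\kappa_1,U_1}
\law\Psi(\eta^n_1,\eta^n_2).
\end{equation}
\end{theorem}

The graph of the right-hand side is the polygon whose edges, from left to
right, are the vectors
\begin{equation}\label{eq:edges}
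\bigg(\frac{E_ke^{S_1(k)}}{\sum_jE_je^{S_1(j)}},\
\frac{E_ke^{S_2(k)}}{\sum_jE_je^{S_2(j)}}\bigg),\qquad k=0,\dots,n .
\end{equation}

\begin{remark}[The case of a single map]
Let $n=1$ and let $\kappa>0$ be fixed. Both sides of \eqref{eq:PL} have
slope ratio $e^\kappa$, so each is determined by $z=\log(p/(1-p))$. Write
$\Lambda(z)=e^z/(1+e^z)$. On the left, \eqref{eq:break} gives
$\kappa U=\log\Lambda(z)-\log\Lambda(z-\kappa)$. On the right,
$z=\log(E_0/E_1)+\kappa U$. In both cases $z$ has density
$(\Lambda(z)-\Lambda(z-\kappa))/\kappa$.
\end{remark}

\subsection{Exchanging time and space}
Fix non-zero real numbers $\kappa_1,\dots,\kappa_n$. A \emph{configuration}
consists of a number $\lambda>0$ and points
$z_i=(\tau_i,x_i)\in(0,1)^2$, $1\le i\le n$. We discard the null set on
which two of the $\tau_i$, or two of the $x_i$, coincide. One should think
of $z_i$ as a break of size $\kappa_i$, occurring at time $\tau_i$ on the
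characteristic that starts from $x_i$. By the chain rule, the logarithmic
slope at time $\tau$ is then, up to normalisation,
\[
L(\tau,x)=\sum_{i=1}^n\kappa_i\,\one_{\{\tau_i<\tau,\ x_i<x\}} .
\]
We equip the configurations with the measure
\begin{equation}\label{eq:m}
\mathfrak m=\frac{\lambda^n}{n!}
\exp\Big(-\lambda\int_0^1\!\!\int_0^1e^{L}\,\dd\tau\,\dd x\Big)\,\dd\lambda\,
\prod_{i=1}^n\frac{e^{\kappa_i}-1}{\kappa_i}\,e^{L(z_i)}\,
\dd\tau_i\,\dd x_i .
\end{equation}
It is invariant under the \emph{transposition}, which keeps $\lambda$ and
replaces every $(\tau_i,x_i)$ by $(x_i,\tau_i)$. Indeed, the transposition
replaces $L(\tau,x)$ by $L(x,\tau)$, and it leaves every $L(z_i)$
unchanged.

We now read a configuration in the direction of $\tau$. Let $\pi$ be the
permutation with $\tau_{\pi(1)}<\dots<\tau_{\pi(n)}$, and use the
conventions $\tau_{\pi(0)}=0$ and $\tau_{\pi(n+1)}=1$. For $0\le k\le n$
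define
\begin{gather}
L_k(x)=\sum_{j=1}^k\kappa_{\pi(j)}\one_{\{x_{\pi(j)}<x\}},\qquad
\ell_k=\int_0^1e^{L_k(x)}\,\dd x,\notag\\
E_k=\lambda\,\ell_k\,\big(\tau_{\pi(k+1)}-\tau_{\pi(k)}\big),\qquad
U_k=\frac1{\kappa_{\pi(k)}}\log\frac{\ell_k}{\ell_{k-1}}\quad(k\ge1).
\label{eq:read}
\end{gather}
Thus $\ell_0=1$, and $L(\tau,\cdot)=L_k$ for
$\tau_{\pi(k)}<\tau\le\tau_{\pi(k+1)}$.

\begin{lemma}[Reading a configuration]\label{lem:read}
\leavevmode
\begin{itemize}
\item[(i)] The measure $\mathfrak m$ is a probability measure. Under it, the
variables $\pi$, $U_1,\dots,U_n$, $E_0,\dots,E_n$ are independent. The
permutation $\pi$ is uniform, each $U_k$ is uniform on $(0,1)$, and each
$E_k$ is exponential with mean one.
\item[(ii)] For every configuration,
\[
\Phi(L_n)=\gamma_{\kappa_{\pi(n)},U_n}\circ\dots\circ
\gamma_{\kappa_{\pi(1)},U_1}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix the value of $\pi$, and relabel the points so that it is the identity.

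\smallskip
\emph{1. The space variables.} We have
\[
\ell_k=\ell_{k-1}+(e^{\kappa_k}-1)\int_{x_k}^1e^{L_{k-1}(x)}\,\dd x .
\]
Hence $U_k$ depends only on $x_1,\dots,x_k$. For fixed
$x_1,\dots,x_{k-1}$, it is a continuous, piecewise smooth, strictly
decreasing function of $x_k$, with limits $1$ at $x_k=0$ and $0$ at
$x_k=1$. Since $L_{k-1}(x_k)=L(z_k)$,
\[
\Big|\frac{\partial U_k}{\partial x_k}\Big|
=\frac{e^{\kappa_k}-1}{\kappa_k}\,\frac{e^{L(z_k)}}{\ell_k}.
\]
Up to null sets, $(x_k)\mapsto(U_k)$ is therefore a triangular bijection of
$(0,1)^n$, and
\begin{equation}\label{eq:jac1}
\prod_{k=1}^n\frac{e^{\kappa_k}-1}{\kappa_k}\,e^{L(z_k)}\,\dd x_k
=\prod_{k=1}^n\ell_k\,\dd U_k .
\end{equation}

\smallskip
\emph{2. The time variables.} Fix $x_1,\dots,x_n$. This fixes the numbers
$\ell_k$. The map
\[
(\lambda,\tau_1,\dots,\tau_n)\mapsto
\big(\lambda(\tau_{k+1}-\tau_k)\big)_{k=0}^n
\]
is a bijection from $(0,\infty)\times\{0<\tau_1<\dots<\tau_n<1\}$ onto
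$(0,\infty)^{n+1}$, with Jacobian $\lambda^n$ in absolute value. As
$\ell_0=1$, it follows that
\begin{equation}\label{eq:jac2}
\lambda^n\,\dd\lambda\prod_{k=1}^n\ell_k\,\dd\tau_k=\prod_{k=0}^n\dd E_k .
\end{equation}
Moreover $\lambda\iint e^L=E_0+\dots+E_n$. Substituting \eqref{eq:jac1} and
\eqref{eq:jac2} into \eqref{eq:m}, we find that for each value of $\pi$
\[
\mathfrak m=\frac1{n!}\prod_{k=0}^ne^{-E_k}\,\dd E_k\prod_{k=1}^n\dd U_k .
\]
This proves (i).

\smallskip
\emph{3. The composition.} At the point $\Phi(L_{k-1})(x)$, the
homeomorphism $\Phi(L_k)\circ\Phi(L_{k-1})^{-1}$ has slope
\[
\frac{\ell_{k-1}}{\ell_k}\,e^{L_k(x)-L_{k-1}(x)}=
\begin{cases}
e^{-U_k\kappa_k},&x<x_k,\\
e^{(1-U_k)\kappa_k},&x>x_k.
\end{cases}
\]
It therefore equals $\gamma_{\kappa_k,U_k}$. Since $\Phi(L_0)$ is the
identity, (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PL}]
Draw $\kappa_1,\dots,\kappa_n$, and then draw a configuration from the
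corresponding measure $\mathfrak m$. By Lemma~\ref{lem:read}(i), the triple
$(\pi,U,E)$ is independent of $(\kappa_i)$. Hence
$((\kappa_{\pi(k)}),U,E)$ has the joint law prescribed in the theorem. By
Lemma~\ref{lem:read}(ii), the map $\Phi(L_n)$ has the law of the left-hand
side of \eqref{eq:PL}.

Let $\pi^*,\ell^*,U^*,E^*$ be the variables \eqref{eq:read} of the
transposed configuration. Since $\mathfrak m$ is invariant under
transposition, $((\kappa_{\pi^*(k)}),U^*,E^*)$ also has the prescribed joint
law. Let $S^*$ be the walk formed from these variables.

The points $x_{\pi^*(1)}<\dots<x_{\pi^*(n)}$ are the break points of
$\Phi(L_n)$. They divide $[0,1]$ into $n+1$ intervals. By \eqref{eq:read}
for the transposed configuration, the $k$th of these has length
\[
\frac{E_k^*}{\lambda\,\ell_k^*}
=\frac{E_k^*}{\lambda}
\exp\Big(-\sum_{j=1}^kU_j^*\kappa_{\pi^*(j)}\Big)
=\frac1\lambda\,E_k^*\,e^{S_1^*(k)} .
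\]
On this interval,
$L_n=\sum_{j\le k}\kappa_{\pi^*(j)}=S_2^*(k)-S_1^*(k)$. Its image under
$\Phi(L_n)$ therefore has length $E_k^*e^{S_2^*(k)}/(\lambda\ell_n)$. Each
of the two families of lengths sums to one. So the graph of $\Phi(L_n)$ is
the polygon \eqref{eq:edges} formed from $S^*$ and $E^*$, and $\Phi(L_n)$
also has the law of the right-hand side of \eqref{eq:PL}.
\end{proof}

\section{Passage to Brownian motion}\label{sec:limit}

Fix $t>0$, and put $\sigma=\sqrt{t/3}$ and $\delta=\sqrt{t/n}$. In this
section each $\kappa_j$ takes the values $\pm\delta$ with probability $1/2$.
We let $n\to\infty$ on each side of \eqref{eq:PL}.

\subsection{The product}
We use the following form of \cite[Theorem~11.2.3]{SV}. Consider Markov
chains in $\R^m$ with time step $\varepsilon$ and a fixed starting point,
whose increments tend to zero uniformly as $\varepsilon\to0$. Suppose that
the conditional mean and the conditional second moment matrix of an
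increment, divided by $\varepsilon$, converge uniformly to continuous
functions $\mathbf b$ and $\mathbf a$ of the position. If the martingale
problem with drift $\mathbf b$ and diffusion matrix $\mathbf a$ is well
posed, then the interpolated chains converge in law to its solution.

\begin{lemma}[Convergence of the products]\label{lem:left}
Let $\Gamma_n=\gamma_{\kappa_n,U_n}\circ\dots\circ\gamma_{\kappa_1,U_1}$.
For all $x_1,\dots,x_m\in[0,1]$, the vector $(\Gamma_n(x_i))_{i\le m}$
converges in law to $(g_t(x_i))_{i\le m}$.
\end{lemma}

\begin{proof}
For $x\notin[0,1]$ put $\gamma_{\kappa,u}(x)=x$, $G(x,\cdot)=0$ and
$b(x)=0$. Write $\gamma=\gamma_{\kappa_1,U_1}$. We show in
Appendix~\ref{app:step} that, uniformly in $x$ and $y$,
\begin{equation}\label{eq:mom}
\begin{gathered}
|\gamma(x)-x|=O(\delta),\qquad
\Ex[\gamma(x)-x]=\delta^2b(x)+O(\delta^3),\\
\Ex\big[(\gamma(x)-x)(\gamma(y)-y)\big]=\delta^2C(x,y)+O(\delta^3).
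\end{gathered}
\end{equation}
The successive images of $(x_1,\dots,x_m)$ thus form a chain of the above
kind, with $\varepsilon=\delta^2$, $\mathbf b(\mathbf x)=(b(x_i))_i$ and
$\mathbf a(\mathbf x)=(C(x_i,x_j))_{i,j}$. By \eqref{eq:ito}, the $m$-point
motion of the flow solves the limiting martingale problem.

It remains to see that this problem is well posed. The drift is bounded and
Lipschitz. We have $\mathbf a=A^*A$, where
$A(\mathbf x)\colon\R^m\to L^2(0,1)$ is given by
$A(\mathbf x)v=\sum_iv_iG(x_i,\cdot)$. Since $|G(x,p)-G(y,p)|\le|x-y|$, the
map $A$ is Lipschitz in the Hilbert--Schmidt norm. The Araki--Yamagami
inequality \cite{AY},
\[
\big\|(A^*A)^{1/2}-(\tilde A^*\tilde A)^{1/2}\big\|_{\mathrm{HS}}
\le\sqrt2\,\|A-\tilde A\|_{\mathrm{HS}},
\]
shows that $\mathbf a^{1/2}$ is Lipschitz. Well-posedness follows from
It\^o's existence and uniqueness theorem.
\end{proof}

\subsection{The polygon}

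\begin{lemma}[Convergence of the step functions]\label{lem:right}
The functions $\eta^n$ can be realised on one probability space together
with $B$ in such a way that $\eta^n\to\sigma B$ uniformly on $[0,1]$, almost
surely.
\end{lemma}

\begin{proof}
We have $\Ex U^2=\Ex(1-U)^2=1/3$ and $\Ex U(1-U)=1/6$. The increments of
$S$ are therefore $\delta$ times independent copies of a fixed bounded
centred vector with covariance matrix
\[
\frac13\begin{pmatrix}1&-1/2\\-1/2&1\end{pmatrix}.
\]
By Donsker's theorem and Skorokhod's representation theorem, we may assume
that $\max_k|S(k)-\sigma B(k/n)|\to0$ almost surely. Take one sequence
$E_0,E_1,\dots$ independent of all these walks. The strong law of large
numbers gives $\max_k\sup_{s\in D_k}|s-k/n|\to0$ almost surely. The claim
follows from the uniform continuity of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\|f-\tilde f\|_\infty\le\varepsilon$, then
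$\|\Phi(f)-\Phi(\tilde f)\|_\infty\le e^{2\varepsilon}-1$. Also, $\Phi(f)$
and its inverse are Lipschitz with constant $\exp(2\|f\|_\infty)$. Hence
$\Psi$ is continuous for uniform convergence. By Lemma~\ref{lem:right}, the
right-hand side of \eqref{eq:PL} converges in law in $C[0,1]$ to
$\Psi(\sigma B_1,\sigma B_2)$.

By Theorem~\ref{thm:PL} and Lemma~\ref{lem:left}, the maps $g_t$ and
$\Psi(\sigma B_1,\sigma B_2)$ have the same finite-dimensional
distributions. Both belong to $\Diff$, whose Borel $\sigma$-algebra is
generated by the evaluations. Their laws therefore agree.
\end{proof}

\section{Spatial behaviour of the flow}\label{sec:space}

Put $\xi=B/\sqrt3$ and $I_i(a)=\int_0^ae^{\xi_i(s)}\,\dd s$. Let $\hat g_t$
be the diffeomorphism defined by
\begin{equation}\label{eq:graph}
\hat g_t\bigg(\frac{I_1(a)}{I_1(t)}\bigg)=\frac{I_2(a)}{I_2(t)},\qquad
0\le a\le t .
\end{equation}
By Brownian scaling, Theorem~\ref{thm:main} says that $g_t\law\hat g_t$ for
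each $t>0$.

\subsection{The Ray--Knight theorem}

\begin{proof}[Proof of Theorem~\ref{thm:RK}]
Set
\[
\rho=\frac{\xi_1}{2},\qquad\vartheta=\frac{\xi_1+2\xi_2}{2\sqrt3}.
\]
These are independent Brownian motions with variance $1/12$ per unit time,
and $\xi_2-\xi_1=\sqrt3\,\vartheta-3\rho$. Almost surely $I_1$ is an
increasing bijection of $[0,\infty)$. For $r>0$ define $Z$ by
\[
Z_{x(a)}=r\,e^{\rho(a)+i\vartheta(a)},\qquad x(a)=\frac{r^2}{12}\,I_1(a).
\]
By the conformal invariance of Brownian motion \cite[Chapter~V]{RY}, $Z$ is
a standard planar Brownian motion started at $r$.

Let $T(r)$ be the time at which $x(a)=1$, so that $I_1(T(r))=12/r^2$. Since
$\dd a=12\,\dd x/|Z_x|^2$, this is the variable $T$ of the theorem. By
\eqref{eq:graph}, the slope of $\hat g_{T(r)}$ at $x=x(a)$ is proportional
to $e^{\xi_2(a)-\xi_1(a)}$, and hence to $|Z_x|^{-3}e^{\sqrt3\theta_x}$.
Thus $\hat g_{T(r)}=h$.

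For a fixed path $\xi$, the map $r\mapsto T(r)$ is a decreasing
diffeomorphism of $(0,\infty)$. Since $e^{\xi_1(T(r))}=|Z_1|^2/r^2$,
\[
|T'(r)|=\frac{24}{r^3}\,e^{-\xi_1(T(r))}=\frac{24}{r\,|Z_1|^2}.
\]
The substitution $t=T(r)$ and Tonelli's theorem give
\[
\int_0^\infty\Ex F(t,\hat g_t)\,\dd t
=24\int_0^\infty\Ex_r\bigg[\frac{F(T,h)}{|Z_1|^2}\bigg]\frac{\dd r}{r}.
\]
A rotation of $Z$ does not change $T$, $h$ or $|Z_1|$. In polar
coordinates, the last expression is therefore the right-hand side of
\eqref{eq:RK}.
\end{proof}

\subsection{Transition densities}
For $\zeta\in\R^2$ and $a>0$, let $k_a(\zeta,\zeta',u)$ be the density in
$(\zeta',u)\in\R^2\times(0,\infty)^2$ of
\[
\Big(\zeta+\xi(a),\ \big(e^{\zeta_1}I_1(a),\,e^{\zeta_2}I_2(a)\big)\Big).
\]
The generator of this process is
$\frac16(\partial_{\zeta_1}^2-\partial_{\zeta_1}\partial_{\zeta_2}
+\partial_{\zeta_2}^2)+V$, where
$V=e^{\zeta_1}\partial_{u_1}+e^{\zeta_2}\partial_{u_2}$. Since
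$[\partial_{\zeta_i},V]=e^{\zeta_i}\partial_{u_i}$, the density exists by
H\"ormander's theorem. It is homogeneous: for $w\in(0,\infty)^2$, with
products and logarithms taken componentwise,
\begin{equation}\label{eq:hom}
k_a(\zeta+\log w,\ \zeta'+\log w,\ wu)
=\frac{k_a(\zeta,\zeta',u)}{w_1w_2}.
\end{equation}
This one function determines the motion of any number of points.

\begin{proposition}[The $n$-point heat kernel]\label{prop:density}
Let $t>0$ and $n\ge1$. For almost every $0<x_1<\dots<x_n<1$, the vector
$(g_t(x_j))_{j\le n}$ has the following density at $0<y_1<\dots<y_n<1$:
\begin{equation}\label{eq:density}
\int_{0<a_1<\dots<a_n<t}\ \int_{(\R^2)^{n+2}}\
\prod_{j=0}^nk_{a_{j+1}-a_j}\big(\zeta^j,\zeta^{j+1},\Delta_j\big)
\prod_{j=1}^ne^{\zeta^j_1}\ \dd\zeta\,\dd a .
\end{equation}
Here $\Delta_j=(x_{j+1}-x_j,\ y_{j+1}-y_j)$, with $x_0=y_0=a_0=0$,
$x_{n+1}=y_{n+1}=1$ and $a_{n+1}=t$.
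\end{proposition}

\begin{proof}
Let $f\ge0$ be measurable. The substitution $x_j=I_1(a_j)/I_1(t)$ and
\eqref{eq:graph} give
\[
\int\Ex f\big(x,\hat g_t(x)\big)\,\dd x
=\int\Ex\bigg[f\bigg(\Big(\frac{I_1(a_j)}{I_1(t)}\Big)_j,
\Big(\frac{I_2(a_j)}{I_2(t)}\Big)_j\bigg)
\prod_{j=1}^n\frac{e^{\xi_1(a_j)}}{I_1(t)}\bigg]\dd a,
\]
where both integrals are over ordered $n$-tuples. Choose $\chi\ge0$ on
$(0,\infty)^2$ with $\int\chi(w)\,\dd w/(w_1w_2)=1$. Insert into the
expectation the factor
\[
1=\int_{\R^2}\chi\big(e^{\zeta^0_1}I_1(t),\,e^{\zeta^0_2}I_2(t)\big)\,
\dd\zeta^0 .
\]
Let $\zeta^j=\zeta^0+\xi(a_j)$, and let $u^j$ be the increment of
$(e^{\zeta^0_1}I_1,e^{\zeta^0_2}I_2)$ over $[a_j,a_{j+1}]$. By the Markov
property, these variables have joint density
$\prod_{j=0}^nk_{a_{j+1}-a_j}(\zeta^j,\zeta^{j+1},u^j)$.

Put $w=\sum_ju^j$ and $u^j=w\Delta_j$. Then
$\prod_j\dd u^j=(w_1w_2)^n\,\dd w\,\dd x\,\dd y$, and the quantity being
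averaged is $\chi(w)f(x,y)\prod_{j=1}^n(e^{\zeta_1^j}/w_1)$. Now replace
every $\zeta^j$ by $\zeta^j+\log w$, and apply \eqref{eq:hom} to each of
the $n+1$ kernels. The variable $w$ survives only in the factor
$\chi(w)\,\dd w/(w_1w_2)$, which integrates to one. What remains is the
integral of $f(x,y)$ against \eqref{eq:density}.
\end{proof}

\begin{remark}[The Toda lattice]\label{rem:toda}
By the Feynman--Kac formula, the Laplace transform
$\int k_a(\zeta,\zeta',u)\,e^{-q_1u_1-q_2u_2}\,\dd u$, for $q_1,q_2>0$, is
the heat kernel of
\[
\tfrac16\big(\partial_{\zeta_1}^2-\partial_{\zeta_1}\partial_{\zeta_2}
+\partial_{\zeta_2}^2\big)-q_1e^{\zeta_1}-q_2e^{\zeta_2}.
\]
The correlation $-1/2$ is the cosine of the angle between the simple roots
of $\mathrm{SL}(3,\R)$. Up to normalisation, this operator is thus the
Hamiltonian of the three-particle quantum Toda lattice, whose
eigenfunctions are Whittaker functions; see \cite{BO}.
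\end{remark}

\subsection{The derivative}
By \eqref{eq:der}, the function $\log g_t'-\log g_t'(0)$ is a
reparametrised Brownian path of duration $t$. Functionals that ignore the
parametrisation can therefore be computed exactly.

\begin{corollary}[Distortion]\label{cor:dist}
Let $\beta$ be a standard Brownian motion. All extrema below are taken over
$[0,1]$. For every $t>0$,
\[
\log\frac{\max g_t'}{\min g_t'}\law\sqrt t\,\big(\max\beta-\min\beta\big).
\]
As $t\to\infty$, the variable $\sqrt{3/t}\,\log\max g_t'$ converges in law
to
\[
\max(B_2-B_1)+\max B_1-\max B_2 .
\]
\end{corollary}

\begin{proof}
Apply \eqref{eq:der} with $f_i=\sigma B_i$. The first claim holds because
$\sigma(B_2-B_1)\law\sqrt t\,\beta$. The second holds because
$\sigma^{-1}\log\int_0^1e^{\sigma B_i}\to\max B_i$ as $\sigma\to\infty$.
\end{proof}

In the opposite direction, the group structure gives information about
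Brownian motion. Bougerol's identity \cite{Bou} produces a Gaussian
variable from one exponential functional and an independent Brownian
motion. Here a Gaussian variable comes from a ratio of two such
functionals.

\begin{corollary}[An identity of Bougerol type]\label{cor:bougerol}
For every $v>0$,
\[
\bigg(\log\frac{\int_0^ve^{B_1(s)}\,\dd s}{\int_0^ve^{B_2(s)}\,\dd s},\
B_2(v)-B_1(v)\bigg)\law\big(B_1(v),\ B_2(v)-B_1(v)\big).
\]
In particular the ratio of the two integrals is lognormal, and
$\max_{[0,1]}B_1-\max_{[0,1]}B_2$ is a standard normal variable.
\end{corollary}

\begin{proof}
Evaluate $g\mapsto(\log g'(0),\ \log g'(1)-\log g'(0))$ on both sides of
\eqref{eq:PL}. The chain rule on the left and \eqref{eq:der} on the right
give
\[
\big(S_1(n),\ S_2(n)-S_1(n)\big)\law
\bigg(\log\frac{\int_0^1e^{\eta^n_1}}{\int_0^1e^{\eta^n_2}},\
S_2(n)-S_1(n)\bigg).
\]
Let $n\to\infty$ by Lemma~\ref{lem:right}, with $\sigma^2=v$, and rescale
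time. For the statement about the maxima, divide the first component by
$\sigma$ and let $\sigma\to\infty$.
\end{proof}

\begin{remark}[Consistency with a known moment]
The last assertion gives $\Ex[\max B_1\,\max B_2]=1/2$. This agrees with
the formula of Rogers and Shepp \cite{RS} at correlation $-1/2$.
\end{remark}

\section{Comparing the two kinds of measures}\label{sec:compare}

We finish by showing that the factorisation \eqref{eq:intro} is canonical,
in the sense that both factors are functions of $g_t$. To do so we need a
form of quadratic variation that is unaffected by reparametrisation.

For a continuous function $f$ on $[0,1]$ and $\varepsilon>0$, put $r_0=0$
and
\[
r_{j+1}=\inf\{x>r_j:\ |f(x)-f(r_j)|=\varepsilon\}.
\]
Let $N_\varepsilon(f,x)$ be the number of $j\ge1$ with $r_j\le x$. For
$g\in\Diff$ define
\[
Q_g(x)=\limsup_{k\to\infty}4^{-k}N_{2^{-k}}(\log g',x).
\]

\begin{proposition}[Recovery of the factors]\label{prop:compare}
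Let $t>0$ and $\sigma=\sqrt{t/3}$. Almost surely $Q_{g_t}/t\in\Diff$. The
maps
\[
\varphi_1=(Q_{g_t}/t)^{-1},\qquad\varphi_2=g_t\circ\varphi_1
\]
have the joint law of $(\Phi(\sigma B_1),\Phi(\sigma B_2))$, so each has law
$\mu_\sigma$. The measure $\nu_t$ is singular with respect to
$\mu_{\sigma'}$ for every $\sigma'>0$, and with respect to $\nu_{t'}$ for
every $t'\ne t$.
\end{proposition}

\begin{proof}
Let $f$ be a Brownian motion on $[0,\infty)$ with variance $c$ per unit
time. The increments $r_{j+1}-r_j$ are independent and identically
distributed, with mean $\varepsilon^2/c$ and variance $O(\varepsilon^4)$.
Chebyshev's inequality and the Borel--Cantelli lemma show that almost
surely $4^{-k}N_{2^{-k}}(f,x)\to cx$ for all rational $x$. By monotonicity
this holds for all $x$.

The count $N_\varepsilon$ is unchanged by adding a constant to $f$. For an
increasing homeomorphism $\varphi$ of $[0,1]$ we also have
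$N_\varepsilon(f\circ\varphi,s)=N_\varepsilon(f,\varphi(s))$. If
$g=\Psi(\sigma B_1,\sigma B_2)$, then \eqref{eq:der} therefore gives
\[
Q_g\big(\Phi(\sigma B_1)(s)\big)=ts,\qquad0\le s\le1 .
\]
Together with Theorem~\ref{thm:main}, this proves the claims about
$\varphi_1$ and $\varphi_2$.

Under $\nu_t$ we have $Q_g(1)=t$, which separates different times. Under
$\mu_{\sigma'}$ the function $Q_g$ is almost surely linear. Under $\nu_t$
it is almost surely not linear, because $B_1$ is not constant.
\end{proof}

\appendix

\section{The coefficients of the flow}\label{app:coef}

From \eqref{eq:cov},
\[
C(x,x)=(1-x)^2\frac{x^3}{3}+x^2\frac{(1-x)^3}{3}=\frac{x^2(1-x)^2}{3}.
\]
The It\^o correction in \eqref{eq:flow} is therefore
\[
\frac12\sum_{k\ge1}e_k(x)e_k'(x)=\frac14\,\frac{\dd}{\dd x}C(x,x)=b(x).
\]

Next, $\partial_xG(x,p)=\one_{\{x<p\}}-p$, so that
\[
\|\partial_xG(x,\cdot)-\partial_xG(y,\cdot)\|_{L^2}=|x-y|^{1/2}.
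\]
Extend $G(\cdot,p)$ and $b$ to odd $2$-periodic functions on $\R$. Then
$x\mapsto G(x,\cdot)\in L^2$ has a bounded derivative that is H\"older
continuous of order $1/2$, and $b$ has a bounded Lipschitz derivative.
Under these conditions \cite[Theorem~4.6.5]{Kun} states that \eqref{eq:ito}
generates a flow of $C^1$ diffeomorphisms of $\R$. The coefficients vanish
at $0$ and $1$. Hence the flow fixes these points and restricts to a
process in $\Diff$.

\section{Moments of one step}\label{app:step}

We prove \eqref{eq:mom}. Fix $\kappa\ne0$, write $c=e^\kappa-1$, and let $p$
be the break point of $\gamma=\gamma_{\kappa,U}$. By \eqref{eq:break},
$e^{U\kappa}=1+c(1-p)$. Hence $p$ has density
\[
\frac{c}{\kappa\,\big(1+c(1-p)\big)}=1+O(\kappa)\qquad\text{on }(0,1).
\]
For $x\in[0,1]$,
\[
\gamma(x)-x=\frac{x+c\,(x-p)_+}{1+c(1-p)}-x
=-\frac{c\,G(x,p)}{1+c(1-p)}=-\kappa\,G(x,p)+O(\kappa^2).
\]
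This gives the first and third statements in \eqref{eq:mom}. For the mean we
use $c^2/\kappa=\kappa+\kappa^2+O(\kappa^3)$:
\begin{align*}
\Ex[\gamma(x)-x\mid\kappa]
&=-\frac{c^2}{\kappa}\int_0^1\frac{G(x,p)}{\big(1+c(1-p)\big)^2}\,\dd p\\
&=-\kappa\int_0^1G(x,p)\,\dd p
+\kappa^2\int_0^1G(x,p)(1-2p)\,\dd p+O(\kappa^3).
\end{align*}
The first term disappears on averaging over $\kappa=\pm\delta$. The second
integral equals $b(x)$, because $-b''(x)=1-2x$ and $b(0)=b(1)=0$.

\end{document}
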